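\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Magnetized anomalies of general size and shape]{On identifying magnetized anomalies of general size and shape using geomagnetic monitoring}
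\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper extends the work of Deng, Li and Liu on the detection of magnetized anomalies in a magnetohydrodynamic model of the Earth. Their theorem concerns a known number of asymptotically small copies of a known body. We allow anomalies of unknown number, size and shape. Their boundaries are either real-analytic, or of class $C^2$ with a strong material contrast. We prove that one nonzero passive record, taken on a small patch during an arbitrarily short time, determines the anomalies and their impedances. If the solution is global in time, the record also determines their permeabilities and conductivities. The dynamo is unknown. We assume that the anomalies do not screen the core and are not impedance-matched to the shell. When the atmosphere is a perfect insulator, the record includes the electric field on a patch of the ground.
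\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the magnetohydrodynamic model}

In dynamo theory the Earth's magnetic field is sustained by the motion of the conducting fluid in the outer core. We use the magnetohydrodynamic (MHD) description adopted by Deng, Li and Liu \cite{DLL2}.

Let $\Sigma_i\Subset\Sigma_c\Subset\Sigma$ be bounded $C^2$ domains in $\RR^3$ with connected boundaries. They represent the inner core, the core and the Earth. The outer core is $\Sigma_o=\Sigma_c\setminus\overline{\Sigma_i}$ and the shell is $\Sigma_s=\Sigma\setminus\overline{\Sigma_c}$. In $\Sigma_o$ the velocity $\bu$, the pressure $P$ and the temperature deviation $\Theta$ satisfy
\begin{equation}\label{eq:fluid}
\begin{split}
&\dot\bu+\bu\cdot\nabla\bu-\eta_0\Delta\bu+2\widetilde\omega\times\bu+\nabla P=\alpha_0\Theta x+\frac{\mu_c}{\varrho_0}(\nabla\times\cH)\times\cH,\\
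&\nabla\cdot\bu=0,\qquad \dot\Theta+\bu\cdot\nabla\Theta=\kappa_0\Delta\Theta+\beta_0\,\bu\cdot x,
\end{split}
\end{equation}
with $\bu=0$ and $\p_\nu\Theta=0$ on $\p\Sigma_o$. Here $\widetilde\omega\in\RR^3$, and the other coefficients are positive constants. We put $\bu=0$ outside $\Sigma_o$. The magnetic field $\cH$ is square integrable in $\RR^3\setminus\overline{\Sigma_i}$, and together with the electric field $\cE$ it obeys
\begin{equation}\label{eq:ind}
\mu\dot\cH+\nabla\times\cE=0,\qquad \nabla\times\cH=\sigma(\cE+\mu\bu\times\cH),\qquad\nabla\cdot(\mu\cH)=0,
\end{equation}
with $\nu\times\cH=0$ on $\p\Sigma_i$. These equations are understood weakly, so they contain the Maxwell transmission conditions. The medium $\m=(\sigma,\mu)$ equals a positive constant $(\sigma_c,\mu_c)$ in $\Sigma_o$, and equals $(\sigma_e,\mu_0)$ with $\sigma_e\ge0$ outside $\Sigma$. In the undisturbed shell it is a positive constant $\m_0=(\sigma_s,\mu_0)$.

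As in \cite{DLL2}, the initial magnetic field is confined to the outer core. We take $\bu(0)$ and $\cH(0)$ divergence free and in $H^1_0(\Sigma_o)^3$, extended by zero, and $\Theta(0)\in H^1(\Sigma_o)$. By a solution we mean a strong solution on an interval $(0,T)$, $0<T\le\infty$, as defined in Appendix A. There always is one for some $T>0$.

\subsection{Mathematical formulation of the detection problem}

An \emph{anomaly} is a $C^2$ domain $D_l\Subset\Sigma_s$ with connected boundary, in which $\m$ takes a positive constant value $(\sigma_l,\mu_l)\ne\m_0$. A \emph{configuration} is a finite, possibly empty, family of anomalies with disjoint closures. The boundaries $\p D_l$ are called interfaces.

Let $\widetilde\Gamma$ be a simply connected closed analytic surface enclosing $\overline\Sigma$. Let $\Gamma\subset\widetilde\Gamma$ and $\Gamma_0\subset\p\Sigma$ be nonempty open patches, and let $I\subset(0,T)$ be any nonempty open interval. The \emph{record} of a solution is
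\begin{equation}\label{eq:data}
\cH|_{\Gamma\times I}\quad\text{if }\sigma_e>0,\qquad\qquad
\big(\nu\cdot\cH|_{\Gamma\times I},\ \nu\times\cE|_{\Gamma_0\times I}\big)\quad\text{if }\sigma_e=0.
\end{equation}
The problem is to find the configuration from one record. The sets $\Sigma$, $\Sigma_c$ and the constants $\m_0$, $\sigma_e$ are known. The initial data and the constants of the core are unknown.

We must point out a difference from \cite{DLL2}. There $\sigma_e=0$ and only $\nu\cdot\cH$ is measured, and the argument starts by continuing Cauchy data across $\p\Sigma$ into the shell. For \eqref{eq:ind} with $\sigma_e=0$, the exterior magnetic field does not contain the full Cauchy data and may even vanish identically (see Section 5). The electric measurement supplies the missing part. We use \eqref{eq:data} only for this continuation step, so a measurement of $\cH$ in a small open part of the shell next to $\p\Sigma$ would serve equally well.

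Two configurations will be compared under the following conditions. Let $L(D)$ be the supremum, over distinct $x,y\in\p D$, of their geodesic distance in $\p D$ divided by $|x-y|$. For a ball, $L=\pi/2$.
\begin{itemize}
\item[(C)] Some path in the shell joins $\p\Sigma$ to $\p\Sigma_c$ and avoids the closures of all anomalies of both configurations.
\item[(I)] Every anomaly satisfies $\mu_l/\sigma_l\ne\mu_0/\sigma_s$.
\item[(S1)] Two anomalies whose boundaries share a nonempty relatively open set are equal as sets. \emph{This is automatic for real-analytic boundaries.}
\item[(S2)] Every anomaly satisfies $\mu_l\sigma_l>L(D_l)^2\mu_0\sigma_s$.
\end{itemize}
Our main result, Theorem \ref{th:main}, gives uniqueness under (C), (I) and \emph{either} (S1) \emph{or} (S2). Condition (C) holds, for instance, if one borehole down to the core is known to meet no anomaly. Condition (S2) requires no regularity beyond $C^2$, and is natural for metallic bodies in water or rock.

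The closest earlier result is \cite[Theorem 4.1]{DLL2}. It recovers the centres $z_l$ and the parameters of anomalies $\delta\Omega+z_l$, whose number and common shape $\Omega$ are given, from an expansion as $\delta\to0$. It uses all times, and it assumes that a certain static field does not vanish at the centres. The companion papers \cite{DLL1,DLT,CDGLL} also concern small anomalies. We assume nothing about number or size, and we need only that the record is not identically zero. For the record \eqref{eq:data}, Theorem \ref{th:small} covers the geometric setting of \cite{DLL2} without conditions (C), (I), (S1) or (S2).

Among related problems, shapes in transient eddy current imaging were determined in \cite{AH} from infinitely many excitations. Rakesh \cite{Rak} studied an impedance inclusion for the wave equation with one prescribed input. The time-domain enclosure method \cite{IK,Ike} extracts distances to an inclusion from one controlled input. For an unknown source, Kian and Liu \cite{KL} determine wave speeds whose inclusions are built from balls, and \cite{CJLTZ} treats finite observation times under structural assumptions. One wave at a fixed frequency does not in general determine a homogeneous penetrable body \cite{WY}. We know of no earlier theorem that determines penetrable inclusions of general shape from one unknown excitation.

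Our proof does not linearize. The solution is holomorphic in a complex time region tangent to the imaginary axis, by an argument that goes back to Foias and Temam \cite{FT}. This allows us to turn the diffusing field in the shell into a wave. The transform is a contour version of the heat--wave transmutations of \cite{Kan,EZ}. We then examine the point where this wave first touches the region in which the two configurations differ. The use of a large Laplace parameter at a first reflection point comes from the enclosure method. Since our wave is unknown, it has no asymptotic expansion to start from. The main step shows that suitable rescalings of it nevertheless converge to a plane wave, whose reflection distinguishes the two media. Condition (I) is one of the conditions used in \cite{CN} for Maxwell transmission eigenvalues.

Section 2 constructs the wave, and Section 3 analyses the first contact. The recovery theorems are proved in Section 4. Section 5 says what remains open.

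\section{Integral representation of the geomagnetic field by waves}

Throughout Sections 2--4 we consider two configurations satisfying (C), with media $\m_1,\m_2$, and two corresponding solutions on $(0,T)$, with fields $\cH_1,\cH_2$. Their initial data and core constants may differ. \emph{We assume that their records are equal and not identically zero.}

Let $G$ be the connected component adjoining $\p\Sigma$ of the open set
\[
\{x\in\Sigma_s:\ \m_1=\m_2\text{ a.e. in a neighbourhood of }x\},
\]
and put $K=\Sigma_s\setminus G$. By (C), $G$ contains collars of both $\p\Sigma$ and $\p\Sigma_c$, so $K$ is compact. We want to show that $K$ is empty. Fix $d_0>0$ so small that
\[
\cO=\{x\in\Sigma_s:\dist(x,\p\Sigma_s)>d_0\}
\]
is connected and contains $K$ and the closures of all anomalies.

\subsection{Analyticity in time and data continuation}

Set $\cZ_R=\{z\in\mathbb C:\re z>R|z|^{6/7}\}$. The next lemma contains all that we need from the nonlinear system. Its proof is given in Appendix A.

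\begin{lem}\label{le:an}
Every solution has the following properties.

{\rm(a)} $\cH$ is real-analytic on $(0,T)$ with values in $H(\curl,\RR^3\setminus\overline{\Sigma_i})$.

{\rm(b)} For some $R>0$, $F(z)=\cH(1/(4z))$ extends to a bounded holomorphic function on $\cZ_R$ with values in that space. Moreover $F(z)\to\cH(0)$ in $L^2$ as $z\to\infty$ along each ray $\arg z=\theta$, $|\theta|<\pi/2$.

{\rm(c)} If $T=\infty$, then $\|\cH(t)\|_{L^2}^2+\int_0^t\|\nabla\times\cH\|_{L^2}^2\le C(1+t)^2$.
\end{lem}

\begin{lem}\label{le:cont}
We have $\cH_1=\cH_2$ in $G\times(0,T)$. There is no nonempty open set $\cU\subset\Sigma_s$ such that $\cH_1=0$ in $\cU\times(0,T)$.
\end{lem}

\begin{proof}
In a homogeneous conductor at rest, $\cH$ solves a heat equation and is therefore analytic in $x$. If $(\cE,\cH)$ vanishes on one side of an interface, then it solves, in a full ball, the system with the constants of the other side. Hence vanishing on an open set propagates through any connected conductor at rest.

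Put $w=\cH_1-\cH_2$. Suppose $\sigma_e>0$. By analyticity in $x$ and $t$, $\nu\times w=0$ on $\widetilde\Gamma\times(0,T)$. Since $w(0)=0$ outside $\widetilde\Gamma$, the energy identity gives $w=0$ there. This propagates to $G$.

Suppose $\sigma_e=0$. Outside $\Sigma$, $w$ is curl free and divergence free, hence analytic. So $\nu\cdot w=0$ on $\widetilde\Gamma\times I$. Uniqueness for the exterior Neumann problem gives $w=0$ outside $\widetilde\Gamma$, and thus outside $\Sigma$, for $t\in I$. Extend $\cE_1-\cE_2$ by zero across $\Gamma_0$. Together with $w$, it solves the system with medium $\m_0$ in a ball centred on $\Gamma_0$. Hence $w=0$ in $G\times I$, and Lemma \ref{le:an}(a) extends this to all times.

Finally, if $\cH_1$ vanished in $\cU\times(0,T)$, it would vanish in the whole shell. It would then vanish outside $\Sigma$; when $\sigma_e=0$ this is because it would be harmonic across $\p\Sigma$. The record would be zero.
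\end{proof}

\subsection{Transmutation to a hyperbolic system}

A \emph{wave} for the medium $\m$ is a function $W=(E,H)\in C^\infty(\RR;H(\curl,\cO)^2)$ of an artificial time $r$ which vanishes for $r\ll0$ and satisfies
\begin{equation}\label{eq:wave}
\sigma\p_rE=\nabla\times H,\qquad\mu\p_rH=-\nabla\times E.
\end{equation}
Waves may be complex-valued. We call $n=\sqrt{\sigma\mu}$ the slowness.

\begin{lem}\label{le:trans}
There are waves $W_1,W_2$ for $\m_1,\m_2$ such that $W_1=W_2$ in $(G\cap\cO)\times\RR$ and $W_1\not\equiv0$.
\end{lem}

\begin{proof}
Let $F_1,F_2$ be given by Lemma \ref{le:an}(b), with a common $R$. By analytic continuation they agree in $G$, and in $\Sigma_s$ they satisfy
\begin{equation}\label{eq:F}
4z^2\mu_jF_j'=\nabla\times\sigma_j^{-1}\nabla\times F_j.
\end{equation}
Here $(\sigma_j,\mu_j)=\m_j$ are functions of $x$.

\emph{Step 1: decay.} Let $\eta=\exp(\Lambda\dist(x,\p\Sigma_s))-1$ with $\Lambda>0$. Along the ray $t=|t|e^{i\theta}$ put $Y=\int_{\Sigma_s}\mu_j\eta^2|\cH_j|^2$. Test the equation with $\eta^2\overline{\cH_j}$, and absorb the term containing $\nabla\times\cH_j$. This gives
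\[
\frac{dY}{d|t|}\le\frac{C}{\cos\theta}\int_{\Sigma_s}|\nabla\eta|^2|\cH_j|^2\le\frac{C\Lambda^2}{\cos\theta}(Y+1),\qquad Y|_{t=0}=0.
\]
Since $|t|/\cos\theta=1/(4\re z)$, we obtain $Y\le\exp(C\Lambda^2/\re z)$. On $\cO$ we have $\eta\ge e^{\Lambda d_0}-1$. Choosing $\Lambda$ to be a small multiple of $\re z$, we find $a>0$ such that
\begin{equation}\label{eq:gauss}
\|F_j(z)\|_{L^2(\cO)}\le Ce^{-a\re z},\qquad z\in\cZ_R.
\end{equation}

\emph{Step 2: a contour integral.} Let $\mathcal G$ be the class of compactly supported Gevrey functions of order $8/7$ on $\RR$. It admits partitions of unity \cite[Chapter 1]{Hor}. For $\vartheta\in\mathcal G$ supported in $(-\infty,b]$, repeated integration by parts gives
\[
\widetilde\vartheta(z):=\int\vartheta(\xi)e^{z\xi}\,d\xi,\qquad|\widetilde\vartheta(z)|\le C\exp(b\re z-c|z|^{7/8})\quad(\re z\ge0).
\]
On the contour $\cC=\p\cZ_{2R}$ we have $\re z=2R|z|^{6/7}$. Since $6/7<7/8$, the integral
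\[
\cT_j\vartheta=\int_\cC z^{-3/2}\,\widetilde\vartheta(z)F_j(z)\,dz
\]
converges in $H(\curl,\cO)$. If $\supp\vartheta\subset(-\infty,a)$, then \eqref{eq:gauss} allows us to close the contour to the right, and $\cT_j\vartheta=0$.

\emph{Step 3: $\cT_1\ne0$.} Suppose $\cT_1=0$. Take a nonzero $\vartheta_0\ge0$ in $\mathcal G$ supported in $[-1,0]$, and put $h=z^{-3/2}\widetilde\vartheta_0F_1$, with values in $L^2(\cO)$. Applying $\cT_1$ to the translates of $\vartheta_0$ gives $\int_\cC h(z)e^{z\xi}dz=0$ for all real $\xi$. For large real $z_0$ the integral
\[
\frac1{2\pi i}\int_\cC\frac{h(z)e^{(z-z_0)\xi}}{z-z_0}\,dz
\]
is therefore independent of $\xi$. At $\xi=0$ it equals $\pm h(z_0)$. Thus $\|h(z_0)\|\le C_\xi e^{-\xi z_0}$ for every $\xi$.

If $b\cos(3\pi/7)>2R(1+b)^{6/7}$, the map $\zeta\mapsto\zeta+b\zeta^{6/7}$ sends $\{\re\zeta>1\}$ into $\cZ_{2R}$. Its composition with $h$ is bounded and holomorphic in a half-plane, and decays faster than every exponential on the real axis. By the Phragm\'en--Lindel\"of theorem it vanishes. So $F_1=0$ in $\cO$, contrary to Lemmas \ref{le:an}(a) and \ref{le:cont}.

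\emph{Step 4: the waves.} By a partition of unity we can find $\vartheta\in\mathcal G$, supported in $(0,\infty)$, with $\cT_1\vartheta\ne0$. We can also arrange that $\chi(r)=2r\vartheta(r^2)\mathbf 1_{r>0}$ is supported in an interval $[r_1,r_2]$ with $r_1>0$ and $r_2-r_1<\sqrt a/2$. For $r>-r_1$ set
\[
k(z,r)=z^{-3/2}\int\chi(r'-r)e^{zr'^2}dr',\qquad H_j(r)=\int_\cC k(z,r)F_j(z)\,dz.
\]
The substitution $\xi=r'^2$ shows that $H_j(r)$ is the image under $\cT_j$ of an element of $\mathcal G$ supported in $[(r+r_1)^2,(r+r_2)^2]$. Hence $H_j$ is smooth in $r$, and it vanishes for $r$ close to $-r_1$. We extend it by zero to smaller $r$. Also $H_1(0)=\cT_1\vartheta\ne0$.

The function $z^{-3/2}e^{zr^2}$ satisfies $\p_r^2k=\p_z(4z^2k)$, and hence so does our kernel. Integrating by parts on $\cC$ and using \eqref{eq:F}, we get
\[
\mu_j\p_r^2H_j=-\nabla\times\sigma_j^{-1}\nabla\times H_j.
\]
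It remains to put $E_j=\sigma_j^{-1}\int_{-\infty}^r\nabla\times H_j$.
\end{proof}

\section{Asymptotic analysis at a first contact point}

\subsection{Arrival times}

For a wave $W$ define
\[
\phi(x)=\sup\{r_1:\ W=0\text{ in }\cU\times(-\infty,r_1)\text{ for some neighbourhood $\cU$ of }x\}.
\]
In a homogeneous region $E$ and $H$ are divergence free, so their components solve $n^2\p_r^2u=\Delta u$. We use the following form of Holmgren's theorem \cite[Section 8.6]{Hor}: a solution of this equation in a double cone $\{n|x-x_0|+|r-r_0|<b\}$ that vanishes near the axis $x=x_0$ vanishes in the whole double cone.

\begin{lem}\label{le:phi}
Let $W\not\equiv0$ be a wave.

{\rm(a)} $\phi$ is finite and continuous in $\cO$. It is locally $n$-Lipschitz in each homogeneous region of slowness $n$.

{\rm(b)} Let $\cU\Subset\cO$ be open and let $\chi$ be Lipschitz, with $|\nabla\chi|\le n$ a.e. in $\cU$ and $\chi\le\phi$ on $\p\cU$. Then $\chi\le\phi$ in $\cU$.
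\end{lem}

\begin{proof}
(a) Holmgren's theorem gives $\phi(y)\ge\phi(x)-n|x-y|$ whenever $y$ lies in a homogeneous ball centred at $x$. So in each homogeneous region $\phi$ is locally $n$-Lipschitz or identically infinite, and it has one-sided limits at interfaces.

Let $r_1$ be smaller than one of the two limits at an interface point. For $r<r_1$, $W$ vanishes on that side in a small ball, and so solves in the whole ball the system with the constants of the other side. Holmgren's theorem then shows that the other limit and the value at the point are at least $r_1$. Since $\phi$ is lower semicontinuous by definition, it is continuous. It is finite because $\cO$ is connected.

(b) Let $\theta$ be smooth and nondecreasing, zero on $(-\infty,\varepsilon]$ and positive elsewhere. Then $\theta(\chi-r)W$ vanishes near $\p\cU$. Put $e=\sigma|E|^2+\mu|H|^2$, so that $2n|E||H|\le e$. By \eqref{eq:wave},
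\[
\frac d{dr}\int_\cU\theta(\chi-r)\,e=\int_\cU\theta'(\chi-r)\big(2\re\nabla\chi\cdot(E\times\overline H)-e\big)\le0.
\]
The integral on the left is zero for $r\ll0$, hence for all $r$. Let $\varepsilon\to0$.
\end{proof}

Let $\phi_1,\phi_2$ be the arrival times of the waves in Lemma \ref{le:trans}. They agree on $\overline G\cap\cO$. In particular $W_2\not\equiv0$, and both functions are finite and continuous.

\subsection{Geometry of the first contact}

Suppose that an interface of each configuration passes through $p\in K$, and that the two are tangent there. Write them locally as graphs $x_3=g_j(x')$. We call $p$ \emph{two-sided} if, near $p$, both regions $\{x_3<\min g_j\}$ and $\{x_3>\max g_j\}$ lie in $G$.

\begin{lem}\label{le:two}
Under {\rm(S1)} or {\rm(S2)} there are no two-sided points.
\end{lem}

\begin{proof}
Let $p$ be two-sided, and let $D^{(1)},D^{(2)}$ be the two anomalies. The media agree in both regions, so the anomalies lie on the same side and consist of the same material. Since $p\notin G$, the functions $g_1,g_2$ do not coincide in any neighbourhood of $p$.

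Assume (S1). The connected set $G$ meets both $D^{(1)}$ and its exterior, so it contains a point of $\p D^{(1)}$. Near that point $\m_1=\m_2$. Thus $\p D^{(1)}$ shares an open piece with an interface of the second configuration, and by (S1) it equals that interface. This forces $g_1=g_2$, a contradiction.

Assume (S2). Let $n_0$ and $n$ be the slownesses of the shell and of the common material. Put $n'=n_0\max_jL(D^{(j)})$, so that $n_0\le n'<n$. Apply Lemma \ref{le:phi}(a) along curves just outside $D^{(j)}$. It gives $|\phi_j(x)-\phi_j(y)|\le n'|x-y|$ on $\p D^{(j)}$. By Lemma \ref{le:phi}(b), every $x\in D^{(j)}$ admits a point $y\in\p D^{(j)}$ with
\begin{equation}\label{eq:enter}
\phi_j(x)\ge\phi_j(y)+n|x-y|.
\end{equation}
If $y_0\in\p D^{(j)}$ is nearest to $x$, then $\phi_j(x)\le\phi_j(y_0)+n|x-y_0|$. Comparing this with \eqref{eq:enter} gives $(n-n')|x-y|\le(n+n')|x-y_0|$.

We also have
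\begin{equation}\label{eq:fast}
\phi_j(x)\le\phi_j(y)+n'|x-y|\qquad\text{for $x\in\p D^{(j)}$ and $y$ near $x$}.
\end{equation}
For $y\in D^{(j)}$, this follows from \eqref{eq:enter} applied at $y$ and the Lipschitz bound on $\p D^{(j)}$. For $y\notin D^{(j)}$, follow the segment from $y$ towards $x$ until it meets $\p D^{(j)}$, and then use the same bound.

After exchanging the indices if necessary, there are points $x\in\p D^{(1)}\cap D^{(2)}$ arbitrarily close to $p$. Choose $y\in\p D^{(2)}$ by \eqref{eq:enter}; it is close to $p$ too. Near $p$ both interfaces lie in $\overline G$, so $\phi_1=\phi_2$ at $x$ and $y$. Then \eqref{eq:enter} for $j=2$ contradicts \eqref{eq:fast} for $j=1$.
\end{proof}

In the rest of this section we assume (S1) or (S2). Let $K_0\ne\emptyset$ be a relatively open and closed subset of $K$. Then $\p K_0\subset\overline G$. By Lemma \ref{le:phi}(b) with constant $\chi$,
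\[
r_*:=\min_{\p K_0}\phi_1=\min_{K_0}\phi_1=\min_{K_0}\phi_2.
\]
A point $p\in\p K_0$ with $\phi_1(p)=r_*$ is called a \emph{first contact point}. At least one interface passes through it, since otherwise $p\in G$.

Apply Lemma \ref{le:phi}(b) in a small ball $B$ centred at $p$, with $\chi=\min_{\p B}\phi_1+c\dist(\cdot,\p B)$ and small $c>0$. It shows that
\begin{equation}\label{eq:early}
\text{points with $\phi_1<r_*$ accumulate at $p$.}
\end{equation}
Those near $p$ lie in $G$.

\begin{lem}\label{le:geom}
Let $p$ be a first contact point. In suitable coordinates centred at $p$, the interfaces through $p$ are graphs $x_3=g_j(x')$ with $\nabla g_j(0)=0$. In a small ball $N$ about $p$,
\[
K\cap N=K_0\cap N=\{x_3\ge\min_jg_j(x')\}\cap N,
\]
and $\m_1=\m_2$ is constant in $G\cap N$.
\end{lem}

\begin{proof}
At an interface point belonging to $G$, interfaces of both configurations coincide locally, and both sides lie in $G$. If such points accumulated at $p$, then $p$ would be two-sided. So the medium is locally constant in $G\cap B(p,3\rho)$ for some $\rho>0$. We may assume that $K=K_0$ in this ball.

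Choose a value of the medium, of slowness $n$, such that the points \eqref{eq:early} accumulate at $p$ within the part $G'$ of $G\cap B(p,3\rho)$ where this value is taken. Apply Lemma \ref{le:phi}(b) in $G'\cap B(p,\rho)$ to
\[
\chi(x)=\min\Big\{r_*,\ \inf_{y\in\overline{G'}\cap\p B(p,\rho)}\big(\phi_1(y)+n|x-y|\big)\Big\}.
\]
Passing to the limit along the points \eqref{eq:early}, we find $y\in\overline{G'}\cap\p B(p,\rho)$ with $\phi_1(y)+n\rho\le r_*$. In particular $y\in G'$. The ball $B(y,\rho)$ does not meet $K$. Otherwise the first point of $K$ on some radius would have $\phi_1<r_*$, by Lemma \ref{le:phi}(a).

This ball contains no interface and has $p$ on its boundary. So every interface through $p$ is tangent to it, and we take $e_3=(p-y)/\rho$. The region below the graphs meets the ball, hence lies in $G$. Between two graphs, or above a single graph, the media differ. The region above two graphs is connected and homogeneous for both media, and it is not contained in $G$ by Lemma \ref{le:two}. So it lies in $K$.
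\end{proof}

Call $q\in\p K\cap N$ \emph{regular} if only one configuration has an interface through $q$, or if interfaces of both coincide near $q$. Near such a point $\p K$ is a $C^2$ surface, and on the side of $K$ the media $\m_1,\m_2$ take constant values. We call these the \emph{inner values} at $q$. They are different, because $q\notin G$.

\subsection{High-frequency asymptotics of the reflected field}

\begin{prop}\label{pr:key}
Let $p$ be a first contact point.

{\rm(a)} At every regular point sufficiently close to $p$, the two inner values are proportional.

{\rm(b)} If $p$ itself is regular, then $\phi_1=r_*$ on $\p K$ near $p$.
\end{prop}

\begin{proof}
\emph{Step 1: a local scattering problem.} Rescale $E$, $H$ and $r$ so that the medium in $G\cap N$ is $(1,1)$. This multiplies all values of $\sigma$ by one constant and all values of $\mu$ by another, so it preserves proportionality. Let $n_*\le1$ be the least slowness that occurs. Fix $\delta>0$ with $B(p,10\delta/n_*)\subset N$, and shift $r$ so that $r_*=\delta$. For $r<\delta$ the waves $W_1,W_2$ coincide in $N$, vanish near $K\cap N$, and solve \eqref{eq:wave} in $N$ with medium $(1,1)$.

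Let $f$ be the product of $W_1(0)$ and a cutoff in $C_c^\infty(N)$ equal to $1$ on $B(p,9\delta/n_*)$. Put
\[
A=\supp f,\qquad\phi_0=\dist(\cdot,A).
\]
Let $V$ solve \eqref{eq:wave} in $\RR^3\times\RR$ with medium $(1,1)$ and $V(0)=f$. Let $V_j$ be the solution with the same initial value for the medium that equals $\m_j$ in $N$ and $(1,1)$ elsewhere. By finite speed of propagation,
\begin{equation}\label{eq:dod}
\begin{split}
V&=W_1\quad\text{for }|x-p|+|r|<9\delta,\ r<\delta,\\
V_j&=W_j\quad\text{in }B(p,\delta)\times(0,8\delta).
\end{split}
\end{equation}

We have $\phi_1\le0$ on $A$. Following a segment from $A$ up to its first point in $K$, and using Lemma \ref{le:phi}(a), we obtain
\begin{equation}\label{eq:phi0}
\phi_0\ge\delta\ \text{ on }K\cap N,\qquad\phi_1=\delta\ \text{ on }K\cap N\cap\{\phi_0=\delta\}.
\end{equation}
At the points \eqref{eq:early} close to $p$ we have $\phi_0\le\phi_1$, by \eqref{eq:dod} and finite speed for $V$. Hence $\phi_0(p)=\delta$.

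Write $\widehat V=\int_0^\infty e^{-\tau r}V\,dr$ for real $\tau\ge1$, and likewise $\widehat V_j$. Conservation of energy and \eqref{eq:dod} give
\begin{equation}\label{eq:same}
\|\widehat V_1-\widehat V_2\|_{L^2(G\cap B(p,\delta))}\le Ce^{-8\delta\tau}.
\end{equation}
With $f=(f_E,f_H)$ and $\Phi=e^{-\tau|x|}/(4\pi|x|)$, the electric part of $\widehat V$ is
\[
(\tau-\tau^{-1}\nabla\nabla\cdot)(\Phi*f_E)+\nabla\times(\Phi*f_H),
\]
and the magnetic part is similar. For real vectors with $|\xi|<|v|$ we have $\re\sqrt{(v+i\xi)\cdot(v+i\xi)}\ge|v|-|\xi|^2/|v|$. Therefore $\widehat V$ extends holomorphically, with
\begin{equation}\label{eq:upper}
|\widehat V(x+i\xi)|\le C\tau\,e^{-\tau\phi_0(x)+C\tau|\xi|^2}\qquad\text{if }\phi_0(x)\ge\delta/2,\ |\xi|\le\delta/4.
\end{equation}

Conversely, for $q\in K\cap B(p,\delta/2)$ and every ball $B'$ centred at $q$,
\begin{equation}\label{eq:lower}
\limsup_{\tau\to\infty}\tau^{-1}\log\|\widehat V\|_{L^2(B')}\ge-\phi_0(q).
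\end{equation}
To see this, recall that a bounded function whose Laplace transform is $O(e^{-b\tau})$ as $\tau\to+\infty$ vanishes on $(0,b)$. If \eqref{eq:lower} failed, $V$ would thus vanish near $\{q\}\times[0,b)$ for some $b\in(\phi_0(q),2\delta)$. By \eqref{eq:dod} it also vanishes near $\{q\}\times(-b,0]$. Its components are divergence free in $B(p,9\delta)$, so Holmgren's theorem gives $f=0$ in $B(q,b)$. This contradicts $b>\phi_0(q)$.

\emph{Step 2: a point of reflection and a weight.} Let $a\in A$ be nearest to $p$. The ball $B(a,\delta)$ misses $K\cap N$ by \eqref{eq:phi0}, so $a=p-\delta e_3$. It follows that $\nabla\phi_0(x)\to e_3$ as $x\to p$ through points of differentiability.

Put $\kappa=n_*/2$ and let $0<\varepsilon\le\kappa/4$. For every regular $q$ close enough to $p$, the gradient $\nabla\phi_0$ is, a.e. near $q$, within $\varepsilon$ of the unit normal at $q$ pointing into $K$. Moreover
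\begin{equation}\label{eq:slope}
\phi_0(x)\ge\phi_0(q)-\varepsilon|x-q|\qquad(x\in K\cap N).
\end{equation}
Indeed, in a small ball about $p$ this holds because $\phi_0-x_3$ and the $g_j$ have small Lipschitz constants. Outside that ball it follows from $\phi_0(x)\ge\delta\ge\phi_0(q)-|q-p|$.

Near a regular point, $\phi_0|_{\p K}$ is an infimum of functions with uniformly bounded second derivatives. By Alexandrov's theorem it is twice differentiable almost everywhere. Fix a regular point $q$, close to $p$ as above, at which this is so. Choose new coordinates with $q=0$ in which, near $0$,
\[
K=\{d\ge0\},\qquad d(x)=x_3-g(x'),\qquad g(0)=0,\quad\nabla g(0)=0.
\]
Let $\ell\in\RR^2$ be the gradient of $\phi_0(x',g(x'))$ at $0$. Then $|\ell|\le\varepsilon$, and $7/8\le\p_3\phi_0\le1$ a.e. near $0$. Define
\[
\psi(x)=\phi_0(0)+\ell\cdot x'-\Lambda|x'|^2+b(d(x)),\qquad b(d)=\min\{d/2,\,2d\}.
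\]
For large $\Lambda$ and a small closed ball $B$ centred at $0$, we have $\psi<\phi_0$ in $B\setminus\{0\}$. We take the radius of $B$ less than $\kappa/(8\Lambda)$.

Let $M(\tau)=\max_B|\widehat V|e^{\tau\psi}$. By \eqref{eq:upper} and \eqref{eq:lower} there is a sequence $\tau_k\to\infty$ with $\log M(\tau_k)=o(\tau_k)$. By \eqref{eq:upper}, corresponding maximum points $x_k$ tend to $0$. From now on $\tau=\tau_k$. Note that
\begin{equation}\label{eq:size}
|\widehat V(x_k)|=\exp\big(-\tau_k\phi_0(0)+o(\tau_k)\big).
\end{equation}

\emph{Step 3: the incident field converges to a plane wave.} Set
\[
v_k(y)=\widehat V(x_k+y/\tau_k)/|\widehat V(x_k)|.
\]
By maximality,
\begin{equation}\label{eq:max}
|v_k(y)|\le\exp\big(\tau_k\psi(x_k)-\tau_k\psi(x_k+y/\tau_k)\big)\qquad\text{if }x_k+y/\tau_k\in B.
\end{equation}
So the $v_k$ are locally bounded solutions of $\Delta v=v$. Pass to a subsequence along which $v_k\to v$ locally uniformly and $\tau_kd(x_k)\to d_\infty\in[-\infty,\infty]$. Then $|v(0)|=1$ and
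\begin{equation}\label{eq:vb}
|v(y)|\le e^{-\ell\cdot y'-b_\infty(y_3)},\qquad
b_\infty(y_3)=\begin{cases}b(y_3+d_\infty)-b(d_\infty),&d_\infty\in\RR,\\ y_3/2,&d_\infty=+\infty,\\2y_3,&d_\infty=-\infty.\end{cases}
\end{equation}

We claim that $e^{\ell\cdot y'}v(y)$ is independent of $y'$. Fix $y\in\RR^3$ and a unit vector $\omega\in\RR^2$. Put $\omega_k=(\omega,\nabla g(x_k')\cdot\omega)$ and $\ell_k=\ell-2\Lambda x_k'$. The vector $\omega_k$ is tangent at $x_k$ to a level set of $d$. Hence, for small real $\zeta$,
\[
\psi(x_k+y/\tau_k+\zeta\omega_k)=\psi(x_k)+\zeta\,\ell_k\cdot\omega+O(\zeta^2+|y|/\tau_k).
\]
Consider, in a small disc $|\zeta|\le\rho$, the holomorphic function
\[
h_k(\zeta)=e^{\tau_k\zeta\ell_k\cdot\omega}\,\widehat V(x_k+y/\tau_k+\zeta\omega_k)/|\widehat V(x_k)|.
\]
On the real diameter, maximality gives $\log|h_k|\le C|y|+C\tau_k\zeta^2$. In the whole disc, \eqref{eq:upper} and $\psi\le\phi_0$ give $\log|h_k|\le o(\tau_k)+C\tau_k|\zeta|^2$. Here $C$ does not depend on $\rho$.

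Thus the subharmonic function $\log|h_k|-C|y|-C\tau_k\re(\zeta^2)$ is nonpositive on the diameter, and for large $k$ it is at most $3C\tau_k\rho^2$ on the circle. In each half-disc, the harmonic measure of the arc at a point with $|\zeta|\le\rho/2$ is $O(|\im\zeta|/\rho)$. Consequently, for bounded $w$ and large $k$,
\[
\log|h_k(w/\tau_k)|\le C|y|+C'\rho|\im w|+C|w|^2/\tau_k.
\]
By Montel's theorem, the function $e^{w\ell\cdot\omega}v(y+w(\omega,0))$ of real $w$ extends to an entire function bounded by $\exp(C|y|+C'\rho|\im w|)$. Since $\rho$ is arbitrarily small, it is bounded, and hence constant. This proves the claim.

It follows that $v=e^{-\ell\cdot y'}(a_1e^{-\lambda y_3}+a_2e^{\lambda y_3})$, where $\lambda=\sqrt{1-|\ell|^2}\in(1/2,1]$. Letting $y_3\to+\infty$ in \eqref{eq:vb} gives $a_2=0$. If $d_\infty$ were infinite, \eqref{eq:vb} would also give $a_1=0$, since $\lambda\notin\{1/2,2\}$. We conclude that
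\begin{equation}\label{eq:plane}
d_\infty\in\RR,\qquad v(y)=v(0)\,e^{-\ell\cdot y'-\lambda y_3},\qquad|v(0)|=1.
\end{equation}

\emph{Step 4: the scattered fields.} Write $\cP_\m(E,H)=(\sigma E-\nabla\times H,\ \mu H+\nabla\times E)$. For a medium with slowness at least $n_*=2\kappa$,
\begin{equation}\label{eq:agmon}
\|e^{-\kappa|y|}U\|_{L^2(\RR^3)}\le C\|e^{-\kappa|y|}\cP_\m U\|_{L^2(\RR^3)}
\end{equation}
whenever both sides are finite. To prove this, pair $\cP_\m U$ with $e^{-2\kappa|y|}\overline U$ and integrate by parts. The term from the weight is absorbed, because $2\kappa|E||H|\le\frac12(\sigma|E|^2+\mu|H|^2)$.

Put $v_{j,k}(y)=\widehat V_j(x_k+y/\tau_k)/|\widehat V(x_k)|$, and let $\m_{j,k}$ be the correspondingly rescaled medium of $V_j$. Since all three fields have the initial value $f$, and all three media equal $(1,1)$ on $A$,
\[
\cP_{\m_{j,k}}(v_{j,k}-v_k)=(\cP_{(1,1)}-\cP_{\m_{j,k}})v_k.
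\]
The right side is bounded by $C|v_k|$, and vanishes unless $x=x_k+y/\tau_k$ lies in $K\cap N$. There we have $|v_k(y)|\le Ce^{\kappa|y|/2}$. For $x\in B$ this follows from \eqref{eq:max}, because $b(d(x))\ge0$ and $\tau_kd(x_k)$ is bounded. For $x\notin B$ it follows from \eqref{eq:upper}, \eqref{eq:slope} and \eqref{eq:size}.

By \eqref{eq:agmon}, along a subsequence $v_{j,k}-v_k$ converges weakly in $L^2(e^{-2\kappa|y|}dy)$ to some $u_j$. The media $\m_{j,k}$ converge boundedly a.e. to the medium $\m_j^\infty$ which equals $(1,1)$ for $y_3<-d_\infty$, and equals the inner value $(\sigma_j',\mu_j')$ at $q$ for $y_3>-d_\infty$. So $v^j=v+u_j$ solves $\cP_{\m_j^\infty}v^j=0$. By \eqref{eq:same}, \eqref{eq:size} and $\phi_0(q)<2\delta$,
\begin{equation}\label{eq:eq}
v^1=v^2\qquad\text{for }y_3<-d_\infty.
\end{equation}

For $h\in\RR^2$, the field $e^{\ell\cdot h}v^j(y'+h,y_3)-v^j(y)$ solves the same homogeneous system. By \eqref{eq:plane} it lies in the weighted space, so it vanishes by \eqref{eq:agmon}. Thus $e^{\ell\cdot y'}v^j$ depends only on $y_3$. Put
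\[
\lambda_j=(\sigma_j'\mu_j'-|\ell|^2)^{1/2}>\kappa.
\]
The weighted bound on $u_j$ excludes the growing exponential $e^{\lambda_jy_3}$. Therefore
\[
v^j=(E^j,H^j)\,e^{-\ell\cdot y'-\lambda_j(y_3+d_\infty)}\qquad\text{for }y_3>-d_\infty,
\]
with constant vectors $E^j,H^j$. By \eqref{eq:eq} and the transmission conditions, their tangential components do not depend on $j$. Rotate so that $\ell=(|\ell|,0)$. The equations then give
\[
\mu_j'H^j_1=-\lambda_jE^j_2,\qquad\sigma_j'E^j_1=\lambda_jH^j_2,\qquad
\mu_j'H^j_3=|\ell|E^j_2,\qquad\sigma_j'E^j_3=-|\ell|H^j_2.
\]
If $E^j_2=H^j_2=0$, then $v^j$ vanishes in a half-space. It then solves the system with medium $(1,1)$ in $\RR^3$, and vanishes everywhere by analyticity. This gives $u_j=-v$, which is not in the weighted space because $\lambda>\kappa$.

Hence $\lambda_1/\mu_1'=\lambda_2/\mu_2'$ or $\lambda_1/\sigma_1'=\lambda_2/\sigma_2'$. After squaring, this reads
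\begin{equation}\label{eq:brew}
\frac{\sigma_1'}{\mu_1'}-\frac{\sigma_2'}{\mu_2'}=|\ell|^2\Big(\frac1{\mu_1'^2}-\frac1{\mu_2'^2}\Big)\qquad\text{or}\qquad
\frac{\mu_1'}{\sigma_1'}-\frac{\mu_2'}{\sigma_2'}=|\ell|^2\Big(\frac1{\sigma_1'^2}-\frac1{\sigma_2'^2}\Big).
\end{equation}

\emph{Step 5: conclusion.} Only finitely many pairs of inner values occur, and $|\ell|\le\varepsilon$. If $\varepsilon$ is small enough, \eqref{eq:brew} forces the inner values to be proportional. This holds at almost every regular point near $p$, and the inner values are locally constant. This proves (a).

Proportional but different values satisfy $\mu_1'\ne\mu_2'$ and $\sigma_1'\ne\sigma_2'$, so \eqref{eq:brew} now gives $\ell=0$. If $p$ is regular, the Lipschitz function $\phi_0|_{\p K}$ thus has zero gradient a.e. near $p$. It equals $\delta$ there, and (b) follows from \eqref{eq:phi0}.
\end{proof}

\section{Unique recovery results for anomalies of general shape}

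Proposition \ref{pr:key} does not separate proportional materials. For these we use low frequencies. The standing assumptions of Section 2 remain in force.

\begin{lem}\label{le:low}
Let $T=\infty$. Let $D\Subset\Sigma_s$ be a $C^2$ domain with connected boundary, such that an exterior collar of $\p D$ lies in $G$. If $\m_1$ is constant in $D$ and $\m_2=c\,\m_1$ there, with $c>0$ constant, then $c=1$.
\end{lem}

\begin{proof}
Let $\m_1=(\sigma,\mu)$ in $D$. By Lemma \ref{le:an}(c), for every $\omega>0$ we may define in $\Sigma_s$
\[
e_j=\sqrt\sigma\int_0^\infty e^{-\omega t}\cE_j\,dt,\qquad h_j=\sqrt{\omega\mu}\int_0^\infty e^{-\omega t}\cH_j\,dt.
\]
With $k=\sqrt{\omega\mu\sigma}$, $c_1=1$ and $c_2=c$, these fields satisfy in $D$
\[
\nabla\times e_j=-c_jk\,h_j,\qquad\nabla\times h_j=c_jk\,e_j.
\]
Let $M$ be the sum of their four $L^2(D)$ norms. The differences $e_1-e_2$ and $h_1-h_2$ are divergence free in $D$, and they belong to $H_0(\curl,D)$ by Lemma \ref{le:cont}. Because $\p D$ is connected, any such field $w$ satisfies $\|w\|\le C\|\nabla\times w\|$ \cite[Section 3]{ABDG}. Hence
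\[
\|e_1-e_2\|+\|h_1-h_2\|\le CkM.
\]
Integrating $\nabla\times(e_1-e_2)\cdot h_1$ by parts gives
\[
-\int_D(h_1-ch_2)\cdot h_1=\int_D(e_1-e_2)\cdot e_1.
\]
It follows that $|1-c|\,\|h_1\|^2\le CkM^2$. In the same way $|1-c|\,\|e_1\|^2\le CkM^2$.

If $c\ne1$, then $M^2\le CkM^2$ for small $k$, so $M=0$ for all small $\omega$. By uniqueness of the Laplace transform, $\cH_1=0$ in $D\times(0,\infty)$. This contradicts Lemma \ref{le:cont}.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{th:main}
Consider two configurations $\{(D_l^{(j)};\sigma_l^{(j)},\mu_l^{(j)})\}_{l=1}^{l_j}$, $j=1,2$, that satisfy {\rm(C)}, {\rm(I)} and one of {\rm(S1)}, {\rm(S2)}. For each, take a solution of \eqref{eq:fluid}--\eqref{eq:ind} on $(0,T)$, with its own initial data and core constants. Suppose that the two records \eqref{eq:data} are equal and not identically zero. Then $l_1=l_2$ and, after relabelling,
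\[
D_l^{(1)}=D_l^{(2)},\qquad\frac{\mu_l^{(1)}}{\sigma_l^{(1)}}=\frac{\mu_l^{(2)}}{\sigma_l^{(2)}}\qquad(1\le l\le l_1).
\]
If $T=\infty$, then also $\mu_l^{(1)}=\mu_l^{(2)}$ and $\sigma_l^{(1)}=\sigma_l^{(2)}$ for all $l$.
\end{thm}

\begin{proof}
Call $D$ \emph{exceptional} if it is an anomaly of both configurations, its two materials are proportional but different, and an exterior collar of $\p D$ lies in $G$. Then $\overline D$ is relatively open and closed in $K$. Let $K_0$ be what remains of $K$ after the closures of all exceptional anomalies are removed. Suppose $K_0\ne\emptyset$, and let $p$ be a first contact point of $K_0$.

At a regular point lying on an interface of only one configuration, the inner values are $\m_0$ and the material of an anomaly. By (I) these are not proportional. So Proposition \ref{pr:key}(a) excludes such points near $p$. By Lemma \ref{le:geom}, interfaces of both configurations therefore pass through $p$ and coincide near it. Thus $p$ is regular. By Proposition \ref{pr:key}(b), all nearby points of the common interface are first contact points as well.

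Let $\p D$ be the interface of the first configuration through $p$. The argument just given applies at every first contact point. So the first contact points on $\p D$ form a nonempty, open and closed subset of $\p D$, and hence fill $\p D$. Consequently $\p D$ coincides locally, everywhere, with an interface of the second configuration. Interfaces are connected and disjoint, so $D$ is an anomaly of both configurations.

Just outside $D$ both media equal $\m_0$. Since the inner values differ, $K$ lies on the inner side of $\p D$ and $G$ on the outer side. The inner values are proportional. Hence $D$ is exceptional, which contradicts $p\in K_0$.

Thus $K$ is the union of the closures of the exceptional anomalies. Since $\m_1=\m_2$ outside $K$, the first assertion follows. If $T=\infty$, Lemma \ref{le:low} shows that there are no exceptional anomalies, and so $\m_1=\m_2$ in $\Sigma_s$.
\end{proof}

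The second theorem needs no hypothesis on the materials.

\begin{thm}\label{th:small}
Consider two configurations in which any two anomalies are either equal as sets or have disjoint closures. If two corresponding solutions on $(0,\infty)$ have the same record, and it is not identically zero, then the configurations are equal.
\end{thm}

\begin{proof}
Condition (S1) is clear. A path can be rerouted around each anomaly in a collar of its connected boundary. So the complement in $\Sigma_s$ of the closures of all anomalies is connected. Hence (C) holds and this complement lies in $G$.

Suppose that $\m_1\ne\m_2$ in an anomaly $D$ of either configuration. Both media are constant in $D$. The set $K_0=\overline D$ is open and closed in $K$, and its boundary points are regular. Proposition \ref{pr:key}(a) gives $\m_2=c\,\m_1$ in $D$, and Lemma \ref{le:low} gives $c=1$. This is a contradiction.
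\end{proof}

Two families $\delta\Omega+z_l^{(1)}$ and $\delta\Omega+z_l^{(2)}$ with fixed centres, as considered in \cite{DLL2}, satisfy the hypothesis of Theorem \ref{th:small} for every sufficiently small $\delta>0$.

\section{Concluding remark}

We have shown that one passive record determines anomalies of unknown number, size and shape. The dynamo enters only through Lemma \ref{le:an}. Section 3 and the first assertion of Theorem \ref{th:main} use only the waves $W_1,W_2$. They therefore apply also to the lossless Maxwell system \eqref{eq:wave}, with $\sigma$ read as the permittivity and with any one nonzero causal wave.

The ideal statement would be uniqueness for all $C^2$ configurations with no further condition. We have neither proved nor disproved it. Conditions (S1) and (S2) serve only to exclude two-sided points, where the wave might reach a thin layer from both sides at once. Condition (I) excludes matched impedances, for which \eqref{eq:brew} is satisfied at normal incidence. Condition (C) ensures that the two fields agree on every side from which the wave can approach $K$.

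When $\sigma_e=0$, exterior magnetic data can miss the dynamo altogether. Let $\Sigma_i,\Sigma_c,\Sigma$ be concentric balls, and let the anomalies be balls centred on the rotation axis. Take axisymmetric initial data with $\cH(0)\ne0$ azimuthal. Such triples are preserved by the semigroup of Appendix A, by symmetry. They are also preserved by the nonlinearity, since $\bu\times\cH$ is meridional and so has azimuthal curl. Thus $\cH$ stays axisymmetric and azimuthal. Outside $\Sigma$ it is also curl free and square integrable, so it vanishes there, whatever the anomalies are. We do not know whether a \emph{nonzero} magnetic record alone determines general anomalies when $\sigma_e=0$.

\appendix
\section{Proof of Lemma \ref{le:an}}

\emph{The evolution equation.} Let $\mathcal V$ be the space of fields in $H(\curl,\RR^3\setminus\overline{\Sigma_i})$ that have zero tangential trace on $\p\Sigma_i$ and are curl free where $\sigma=0$. The weak form of \eqref{eq:ind} is
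\[
\int\mu\dot\cH\cdot\Phi+\int_{\{\sigma>0\}}\sigma^{-1}\nabla\times\cH\cdot\nabla\times\Phi=\int_{\Sigma_o}\mu_c(\bu\times\cH)\cdot\nabla\times\Phi\qquad(\Phi\in\mathcal V).
\]
In the closure of $\mathcal V$ in $L^2(\mu\,dx)$, let $X_m$ be the orthogonal complement of the curl-free elements of $\mathcal V$. It contains $\cH(0)$, and its elements satisfy $\nabla\cdot(\mu\cH)=0$. The second integral above defines a nonnegative self-adjoint operator $A_m$ in $X_m$.

Let $\mathcal A$ be the direct sum of $\eta_0$ times the Stokes operator, the Neumann operator $-\kappa_0\Delta$, and $A_m$. Write $X_a=D((1+\mathcal A)^{a/2})$, with norm $\|\cdot\|_a$. For $U=(\bu,\Theta,\cH)$ the system becomes
\[
\dot U+\mathcal AU=\mathcal N(U):=\mathcal LU+\mathcal B(U,U),\qquad U(0)=U_0\in X_1.
\]
Here $\mathcal L$ is bounded on $X_0$. The components of $\mathcal B(U,U')$ are constant multiples of projections of
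\[
\bu\cdot\nabla\bu',\qquad(\nabla\times\cH)\times\cH',\qquad\bu\cdot\nabla\Theta',\qquad\nabla\times(\bu\times\cH'),
\]
all restricted to $\Sigma_o$. The last term has this form because $\bu=0$ on $\p\Sigma_o$. A \emph{strong solution} is a solution in $C([0,T);X_1)\cap L^2_{\rm loc}([0,T);X_2)$.

We use the following regularity theorem \cite{Web}. Let $w$, $\nabla\times w$ and $\nabla\cdot(cw)$ be in $L^2$, where $c>0$ is piecewise constant with $C^2$ interfaces. Then $w$ is $H^1$ up to each side of an interface, and up to a $C^2$ boundary on which its tangential or normal trace vanishes.

Apply this near $\overline{\Sigma_o}$ to $\cH$, with $c=\mu$. For $\cH\in D(A_m)$ apply it also to $\sigma^{-1}\nabla\times\cH$, with $c=\sigma$; this field has curl $\mu A_m\cH$ and zero normal trace on $\p\Sigma_i$. Together with the usual Stokes and Neumann regularity, we obtain
\[
\|U\|_{H^1(\Sigma_o)}\le C\|U\|_1,\qquad\|\bu\|_{H^2}+\|\nabla\times\cH\|_{H^1(\Sigma_o)}\le C\|U\|_2.
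\]
By interpolation and Sobolev embedding, $\|U\|_{7/4}$ controls $\|\bu\|_{L^\infty}$, $\|\nabla\bu\|_{L^3}$ and $\|\nabla\times\cH\|_{L^3(\Sigma_o)}$. H\"older's inequality then gives
\begin{equation}\label{eq:bil}
\|\mathcal B(U,U')\|_0\le C\|U\|_{7/4}\|U'\|_1.
\end{equation}
Strong solutions are unique, by \eqref{eq:bil}, interpolation and Gronwall's inequality for the $X_1$ norm of a difference.

\emph{Proof of {\rm(a)} and {\rm(b)}.} Complexify the spaces. For small $c>0$ let
\[
\Delta_c=\{t\in\mathbb C:\ \re t>0,\ |t|<c(\re t)^{7/8}\}.
\]
This set is star-shaped with respect to $0$, and $|t|<c^8$ in it. Consider holomorphic functions $U:\Delta_c\to X_{7/4}$, with the norm
\[
\sup_{t\in\Delta_c}\big(\|U(t)\|_1+(\re t)^{3/8}\|U(t)\|_{7/4}\big),
\]
and the map
\[
U\longmapsto e^{-t\mathcal A}U_0+t\int_0^1e^{-(1-\theta)t\mathcal A}\mathcal N(U(\theta t))\,d\theta.
\]
The spectral theorem gives $\|e^{-t\mathcal A}\|_{X_a\to X_{a'}}\le C(\re t)^{-(a'-a)/2}$ for $a'\ge a$ and $0<\re t\le1$. On a ball of radius $M$, \eqref{eq:bil} gives $\|\mathcal N(U(t))\|_0\le C_M(\re t)^{-3/8}$. Hence the integral term has norm at most
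\[
C_M\sup_{t\in\Delta_c}|t|(\re t)^{-7/8}\le C_Mc.
\]
Its Lipschitz constant obeys the same bound. So the map is a contraction on a suitable ball, for some $c$ depending only on a bound for $\|U_0\|_1$.

For real $t$ the fixed point has $\mathcal N(U)\in L^2_tX_0$. It is therefore a strong solution, and by uniqueness it is the given one. The integral formula shows that $U(t)\to U_0$ in $X_0$ along rays. Under $z=1/(4t)$ the set $\Delta_c$ becomes a set $\cZ_R$. This proves (b). Restarting the construction at positive times proves (a).

\emph{Proof of {\rm(c)}.} The function $\Theta_*=\Theta-\beta_0|x|^2/2$ satisfies $\dot\Theta_*+\bu\cdot\nabla\Theta_*=\kappa_0\Delta\Theta$. Hence
\[
\frac12\frac d{dt}\|\Theta_*\|_{L^2}^2=-\kappa_0\int_{\Sigma_o}\nabla\Theta\cdot(\nabla\Theta-\beta_0x)\le C,
\]
and $\|\Theta\|_{L^2}^2\le C(1+t)$. In the sum of the kinetic and magnetic energy identities, the Lorentz and induction terms cancel. Poincar\'e's inequality for $\bu$ then yields
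\[
\frac12\frac d{dt}\Big(\varrho_0\int|\bu|^2+\int\mu|\cH|^2\Big)+\int_{\{\sigma>0\}}\sigma^{-1}|\nabla\times\cH|^2\le C\|\Theta\|^2_{L^2}.
\]
Integration in time gives (c). \qed

\begin{thebibliography}{99}

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault, \emph{Vector potentials in three-dimensional non-smooth domains}, Math. Methods Appl. Sci. 21 (1998), 823--864.

\bibitem{AH} L. Arnold and B. Harrach, \emph{Unique shape detection in transient eddy current problems}, Inverse Problems 29 (2013), 095004.

\bibitem{CN} F. Cakoni and H.-M. Nguyen, \emph{On the discreteness of transmission eigenvalues for the Maxwell equations}, arXiv:2004.14670.

\bibitem{CJLTZ} L. Chen, Y. Jiang, H. Liu, L. Tao and S. Zheng, \emph{Recovering evolution equations from a single finite-time passive boundary observation}, arXiv:2612.41718.

\bibitem{CDGLL} R. Chen, Y. Deng, Y. Gao, J. Li and H. Liu, \emph{Locating multiple magnetized anomalies by geomagnetic monitoring}, arXiv:2301.12218.

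\bibitem{DLL1} Y. Deng, J. Li and H. Liu, \emph{On identifying magnetized anomalies using geomagnetic monitoring}, arXiv:1803.05613.

\bibitem{DLL2} Y. Deng, J. Li and H. Liu, \emph{On identifying magnetized anomalies using geomagnetic monitoring II. A magnetohydrodynamic model}, arXiv:1901.09150.

\bibitem{DLT} Y. Deng, H. Liu and W.-Y. Tsui, \emph{Identifying variations of magnetic anomalies using geomagnetic monitoring}, arXiv:1904.08411.

\bibitem{EZ} S. Ervedoza and E. Zuazua, \emph{Sharp observability estimates for heat equations}, Arch. Ration. Mech. Anal. 202 (2011), 975--1017.

\bibitem{FT} C. Foias and R. Temam, \emph{Some analytic and geometric properties of the solutions of the evolution Navier--Stokes equations}, J. Math. Pures Appl. 58 (1979), 339--368.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Ike} M. Ikehata, \emph{On finding a penetrable obstacle using a single electromagnetic wave in the time domain}, arXiv:2011.07477.

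\bibitem{IK} M. Ikehata and M. Kawashita, \emph{On reconstruction of inclusions in a heat conductive body from dynamical boundary data over a finite time interval}, arXiv:1003.0947.

\bibitem{Kan} Y. Kannai, \emph{Off diagonal short time asymptotics for fundamental solutions of diffusion equations}, Comm. Partial Differential Equations 2 (1977), 781--830.

\bibitem{KL} Y. Kian and H. Liu, \emph{Uniqueness and stability in determining the wave equation from a single passive boundary measurement}, arXiv:2507.10012.

\bibitem{Rak} Rakesh, \emph{An inverse impedance transmission problem for the wave equation}, Comm. Partial Differential Equations 18 (1993), 583--600.

\bibitem{Web} C. Weber, \emph{Regularity theorems for Maxwell's equations}, Math. Methods Appl. Sci. 3 (1981), 523--536.

\bibitem{WY} C. Wu and J. Yang, \emph{Nonuniqueness in inverse scattering from a single plane wave: II. Homogeneous media}, arXiv:2612.38270.

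\end{thebibliography}

\end{document}
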